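\documentclass{amsart}

\usepackage{amsfonts,amssymb,enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem:main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\M}{\mathcal M}
\newcommand{\C}{\mathcal C}
\newcommand{\J}{\mathcal J}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\U}{\mathcal U}
\newcommand{\Y}{\mathcal Y}
\newcommand{\T}{\mathcal T}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\EE}{\mathcal E}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\Max}{Max}

\title{Purely pseudo-Anosov groups of small distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}

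\begin{document}

\begin{abstract}
We prove that a finitely generated, purely pseudo-Anosov subgroup of the mapping class group is convex cocompact as soon as its distortion is at most $n^{1+\epsilon}$, where $\epsilon>0$ depends only on the surface.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $S$ is a connected orientable surface of finite type with $\chi(S)<0$. Farb and Mosher \cite{FM} call a subgroup $G$ of the mapping class group $\Mod(S)$ {\em convex cocompact} when it has a quasiconvex orbit in Teichm\"uller space. For closed $S$, these are exactly the subgroups whose $\pi_1(S)$--extensions are hyperbolic \cite{FM,Ham}. Such a group is finitely generated and {\em purely pseudo-Anosov}: all of its elements of infinite order are pseudo-Anosov. Farb and Mosher asked, for free groups, whether these two properties are enough. Bestvina, Bromberg, Kent and Leininger \cite{BBKL} showed that they are enough for any $G$ that is also undistorted. Our purpose is to relax this last assumption.

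Fix a vertex $\mu$ of the marking graph $\M$ of $S$, and set $\|g\|=d_\M(\mu,g\mu)$. Up to additive and multiplicative constants, this is word length in $\Mod(S)$. If $G$ has a finite symmetric generating set $T$, with word length $|g|$, its {\em distortion} is
\[ \Dist_G(n)=\max\{\,|g| : g\in G,\ \|g\|\le n\,\}. \]
The hypothesis in \cite{BBKL} is that $\Dist_G(n)=O(n)$.

\begin{theorem:main}
There is an $\epsilon>0$, depending only on $S$, such that a subgroup $G<\Mod(S)$ is convex cocompact if and only if it is finitely generated, purely pseudo-Anosov, and satisfies
\[ \liminf_{n\to\infty}\frac{\Dist_G(n)}{n^{1+\epsilon}}<\infty. \]
\end{theorem:main}

So there is a gap in the distortion functions of purely pseudo-Anosov groups. For example, none has distortion $n(\log n)^k$ with $k>0$, or $ne^{\sqrt{\log n}}$.

Inside several particular subgroups of $\Mod(S)$, no assumption on distortion is needed; see \cite{KLS,DKL,KMT,Tsh,LR,CL}. The theorem of \cite{BBKL} also has an analogue for Coxeter groups, again with linear distortion \cite{CCT}. For arbitrary subgroups of $\Mod(S)$, we know of no earlier criterion that allows a superlinear bound.

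The proof weakens the purely pseudo-Anosov hypothesis as well. Both hypotheses need only be checked at one scale, which is polynomial in the size
\[ \Lambda=2+\sum_{t\in T}\|t\| \]
of the generating set. In the next three statements we assume $\xi(S)\ge2$ (see \S\ref{S:prelim}), and the positive constants $\epsilon$, $\theta$ and $C$ depend only on $S$.

\begin{theorem}[Finite Criterion]\label{T:finite}
Suppose that for some $n\ge\Lambda^C$ we have $\Dist_G(n)\le n^{1+2\epsilon}$, and that no nontrivial element of $G$ of length at most $n^2$ is reducible. Then $G$ is convex cocompact.
\end{theorem}

This has new content for undistorted groups too.

\begin{corollary}
Suppose $A\ge1$ and $|g|\le A\|g\|+A$ for all $g\in G$. If $G$ is not convex cocompact, then it contains a nontrivial reducible element of length at most $(A\Lambda)^C$.
\end{corollary}
\begin{proof}
For $n\ge(2A)^{1/(2\epsilon)}$ we have $\Dist_G(n)\le 2An\le n^{1+2\epsilon}$. Apply Theorem~\ref{T:finite} and increase $C$.
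\end{proof}

These results come from the following estimates, which make no assumption on distortion. They give a power saving in place of the sublinear bound in \cite[Proposition 3.1]{BBKL}.

\begin{theorem}[Power Saving]\label{T:power}
Let $g\in G$ be nontrivial, and suppose that no nontrivial element of $G$ of length at most $|g|$ is reducible. Then
\[ d_Z(\mu,g\mu)\le\Lambda^C|g|^{1-\theta} \]
for every proper subsurface $Z$, and
\[ \|g\|\le\Lambda^C\,d_S(\mu,g\mu)^{\theta}\,|g|^{1-\theta}. \]
\end{theorem}

A finitely generated subgroup of a hyperbolic group is quasiconvex once its distortion is subexponential \cite{Kap}. This suggests the following strengthening of the Main Theorem.

\begin{question}
Is every finitely generated, purely pseudo-Anosov subgroup with subexponential distortion convex cocompact?
\end{question}

We do not settle this. Also, one step of our proof is by compactness, so we give no numerical value for $\epsilon$.

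\medskip

\noindent{\bf Outline.}
Suppose a geodesic $g_0,g_1,\ldots,g_L$ in $G$ travels far in the curve graph of a proper subsurface $Z$. The argument of \cite{BBKL} finds many indices $i$ for which $g_i^{-1}Z$ belongs to a fixed finite list, and a repetition then gives a reducible element. We use the same pigeonhole argument. If it takes $s$ letters to make definite progress in $Z$, the obvious list has size exponential in $s$. Our main task is to find a list of polynomial size; this is Proposition~\ref{P:count} (Polynomial Count).

To find the list, we straighten a word of length $s$ in about $\log s$ rounds. Each round replaces two sides of a triangle in the curve graph by the third. Proposition~\ref{P:doubling} (Doubling) says that a round needs only boundedly many operations of two kinds. One is an elementary move on a marking. The other takes two markings that share a curve $\alpha$ and passes to an {\em entrance} of a subsurface in which they are far apart.

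The second operation has two inputs, so it might square the number of $G$--orbits of markings in use. However, $G$ acts freely on curves, which lets us attach a reference marking to each $\alpha$ equivariantly. By the triangle inequality, an entrance can then be found from this reference marking and just one of the inputs. Each round therefore multiplies the number of orbits by a constant, and the final number is polynomial in $s$.

Theorem~\ref{T:power} follows by induction on complexity and H\"older's inequality. It converts a bound on distortion at one scale into progress in the curve graph at that scale, and a local-to-global argument finishes the proof.

The proof of Proposition~\ref{P:doubling} cancels repeated subsurfaces along a path in an ultrapower. This was suggested by the reduction of words in subsurfaces that Disarlo, Koberda and de la Nuez Gonz\'alez use in their work on the model theory of the curve graph \cite{DKN}.

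\section{Preliminaries}\label{S:prelim}

Our conventions are those of \cite{MM2,BBKL}. Subsurfaces are connected, essential, not pairs of pants, and taken up to isotopy. If $Y$ has genus $g$ and $n$ punctures and boundary components in total, then $\xi(Y)=3g-3+n$. Until the final proof of the paper we assume $\xi=\xi(S)\ge2$. A constant is {\em uniform} if it depends only on $S$, and $O(1)$ denotes such a constant.

For an annulus $Y$, we write $\partial Y$ for the core curve. An annulus parallel to a boundary component of a non-annular subsurface $V$ is regarded as disjoint from $V$. Two distinct subsurfaces are then either nested, disjoint, or overlapping, and $Y\subsetneq V$ implies $\xi(Y)<\xi(V)$.

We write $\C(Y)$ for the curve graph of $Y$, $\pi_Y$ for subsurface projection, and $d_Y(a,b)$ for the diameter of $\pi_Y(a)\cup\pi_Y(b)$. A multicurve {\em cuts} $Y$ if its projection is nonempty. A curve that cuts $Y$ cuts every $V\supseteq Y$, and a curve that does not cut $Y$ is disjoint from $\partial Y$. (Disjoint multicurves may share components.) The multicurve $\partial U$ cuts $Y$ exactly when $U\subsetneq Y$ or $U$ overlaps $Y$.

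Markings are complete and clean. The marking graph $\M$ is connected and locally finite, and $\Mod(S)$ acts on it with finite stabilizers and finitely many orbits. The following facts hold for all sufficiently large uniform integers $E$. The letters $x,y,w$ denote markings.

\begin{proposition}[Lipschitz Projection, \cite{MM2}]\label{P:lip}
We have $d_Y(a,b)\le E$ if $a$ and $b$ are equal or adjacent markings, or disjoint multicurves that both cut $Y$, or a marking and a multicurve in its base that cuts $Y$.
\end{proposition}

\begin{proposition}[Bounded Geodesic Image, \cite{MM2}]\label{P:BGI}
If $Y\subsetneq V$ and $d_Y(x,y)\ge E$, then every geodesic in $\C(V)$ from $\pi_V(x)$ to $\pi_V(y)$ has a vertex that does not cut $Y$. In particular,
\begin{equation}\label{E:nested}
d_V(x,\partial Y)\le d_V(x,y)+2E.
\end{equation}
\end{proposition}

\begin{proposition}[Behrstock Inequality, \cite{Beh}]\label{P:Beh}
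If $U$ and $Y$ overlap, then $\min\{d_U(x,\partial Y),d_Y(x,\partial U)\}\le E$. In particular, if $d_U(x,y)>2E$, then
\begin{equation}\label{E:overlap}
\min\{d_Y(x,\partial U),\,d_Y(y,\partial U)\}\le E.
\end{equation}
\end{proposition}

\begin{theorem}[Distance Formula, \cite{MM2}]\label{T:DF}
For each $B\ge E$, the distance $d_\M(x,y)$ agrees with the sum of those $d_Y(x,y)$ that are at least $B$, up to additive and multiplicative errors depending only on $B$ and $S$.
\end{theorem}

\begin{proposition}[Hierarchy Paths, \cite{MM2,BHS}]\label{P:hier}
Any $x$ and $y$ are joined by a path in $\M$ whose vertices $w$ satisfy $d_Y(x,w)+d_Y(w,y)\le d_Y(x,y)+E$ for all $Y$.
\end{proposition}

For a proper subsurface $U$, let $P(U)$ be the set of markings whose base contains $\partial U$.

\begin{proposition}[Splicing, \cite{BKMM}]\label{P:splice}
Given $U\subsetneq S$ and markings $w,y$, there is a $z\in P(U)$ with $d_Y(z,w)\le E$ for all $Y\subseteq U$, and $d_Y(z,y)\le E$ for all $Y$ disjoint from $U$.
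\end{proposition}

We say that such a $z$ is obtained by {\em splicing $w$ into $y$ along $U$}.

For a family $\U$ of subsurfaces, let $\U^\perp$ be the set of curves that cut no member of $\U$. The family {\em fills} if $\U^\perp=\emptyset$.

\begin{lemma}\label{L:fill}
{\em (a)} A strictly monotone chain of sets $\U^\perp$, with each $\U$ finite, has at most $E$ terms.

{\em (b)} If $\U$ is finite, nonempty, and does not fill, then there is a $\gamma\in\U^\perp$ such that every subsurface cut by $\gamma$ is cut by $\partial U$ for some $U\in\U$.
\end{lemma}
\begin{proof}
Let $F$ be the possibly disconnected surface filled by $\U$. Then $\U^\perp$ consists of the boundary curves of $F$ and the curves in the components of $S-F$. So it is the set of curves in a disjoint union of subsurfaces, where an annulus contributes its core. Give each annulus in this union weight $1$, and each other component $W$ weight $2\xi(W)$. The total weight is at most $2\xi$, and it drops when $\U^\perp$ gets smaller. This proves (a).

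For (b), take $\gamma$ in $\partial F$. When all curves are realized as geodesics, $\gamma$ is freely homotopic into the union of the $\partial U$. So it cannot cut a subsurface that none of them cuts.
\end{proof}

We also need a way to count subsurfaces. Given $x$ and $y$, define a finite family $\T(x,y)$ recursively, starting from $S$. For each non-annular $V$ in the family, fix a geodesic in $\C(V)$ from $\pi_V(x)$ to $\pi_V(y)$. For each vertex $\beta$ of this geodesic, add the annulus about $\beta$ and the components of $V-\beta$ other than pairs of pants. These are the {\em children of $V$ at $\beta$}, and there are at most three of them. By Proposition~\ref{P:BGI}, if $Y\subsetneq V$ and $d_Y(x,y)\ge E$, then $Y$ is contained in a child of $V$ at a vertex disjoint from $\partial Y$. Hence $\T(x,y)$ contains every $Y$ with $d_Y(x,y)\ge E$.

\begin{lemma}\label{L:Y}
For $R\ge0$, the set
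\[ \Y_R(x,y)=\{Y\subsetneq S : d_Y(x,y)\ge E \text{ and } d_V(x,\partial Y)\le R \text{ for all } V\supsetneq Y\} \]
has at most $(R+2)^{O(1)}$ elements.
\end{lemma}
\begin{proof}
Each member is reached from $S$ by passing at most $\xi+1$ times to a child at one of the first $R+E+1$ vertices of the chosen geodesic.
\end{proof}

It is convenient to have a model of $\C(S)$ whose vertices are markings. Let $\J$ be the graph in which two distinct markings are adjacent if their bases share a curve, and let $d$ be its metric. Then $|d(x,y)-d_S(x,y)|\le1$. By \cite{MM1}, triangles in $\J$ are $\delta$--thin for a uniform integer $\delta\ge1$. {\em Unless we say otherwise, paths, edges, geodesics and neighborhoods are taken in $\J$.}

Since $\xi\ge2$, every edge of $\M$ is an edge of $\J$. Each $P(Y)$ has diameter at most $1$, and $d(x,P(Y))\le1$ if some base curve of $x$ does not cut $Y$. By Proposition~\ref{P:BGI} and the stability of quasigeodesics, we may fix $E$ so that, for all $Y\subsetneq S$,
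\begin{equation}\label{E:near}
d_Y(x,y)\ge E\ \Longrightarrow\ \text{every geodesic $[x,y]$ passes within $E$ of $P(Y)$.}
\end{equation}

Finally, we detect convex cocompactness as follows.

\begin{theorem}[\cite{KL,Ham}]\label{T:cc}
A finitely generated subgroup of $\Mod(S)$ is convex cocompact if and only if it is quasi-isometrically embedded in $\C(S)$ by an orbit map.
\end{theorem}

\section{Shadowing the third side}\label{S:doubling}

Set $K=12E$, and let $\kappa$ be a positive integer. A proper subsurface $U$ is {\em $\kappa$--exposed} for a pair of markings $(x,y)$ if $d_U(x,y)\ge K$ and $d_V(x,y)\le\kappa$ for all $V\supsetneq U$. An {\em entrance} to $U$ for $(x,y)$ is a marking $z\in P(U)$ such that $d_U(x,z)\le K$ and
\[ \min\{d_Y(x,z),\,d_Y(y,z)\}\le K\quad\text{for all $Y$ disjoint from $U$.} \]
A {\em $\kappa$--enlargement} of a set $A$ of markings is a set that contains $A$, all $\M$--neighbors of elements of $A$, and an entrance to $U$ for $(x,y)$ whenever $x,y\in A$ are adjacent in $\J$ and $U$ is $\kappa$--exposed for $(x,y)$.

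Given constants $r,\ell,m$, we say that $A$ {\em shadows} a geodesic $\sigma$ if the following holds for each subsegment $\tau\subseteq\sigma$ of length at most $\ell$. There is a connected subgraph of $\J$ with at most $m$ vertices, all in $A$, that contains $\tau$ in its $r$--neighborhood and contains every endpoint of $\sigma$ lying on $\tau$.

\begin{proposition}[Doubling]\label{P:doubling}
There are uniform positive integers $r,\ell,m,\kappa$, with $\ell\ge2(r+\delta+2E+2)$ and $m\ge2$, for which the following holds. Suppose $A_{j+1}$ is a $\kappa$--enlargement of $A_j$ for $0\le j<\kappa$. If $A_0$ shadows two sides of a geodesic triangle whose vertices are markings, then $A_\kappa$ shadows the third.
\end{proposition}

The constants $r,\ell,m$ are the same in the hypothesis and the conclusion, so the proposition can be iterated.

For the proof we fix a nonprincipal ultrafilter on $\mathbb N$ and pass to ultrapowers. For the rest of this section, a marking, curve or subsurface is a sequence of such objects, up to agreement almost everywhere, and a relation holds if it holds almost everywhere. A distance is {\em finite} if it is bounded almost everywhere, and {\em infinite} otherwise. Statements from \S\ref{S:prelim} about finitely many objects remain true with the same constants. Paths are always of finite length.

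For markings $x,y$, let
\[ I(x,y)=\{Y: d_Y(x,y)\text{ is infinite}\}, \]
and let $\Max(x,y)$ be the set of its maximal elements under nesting. Note that $I(x,z)\subseteq I(x,y)\cup I(y,z)$. An edge $(x,y)$ {\em carries} the members of $I(x,y)$. A curve shared by $x$ and $y$ cuts none of them.

Call a set $\A$ of markings {\em closed} if it contains the $\M$--neighbors of its elements, and contains an entrance to $U$ for $(x,y)$ whenever $x,y\in\A$ are adjacent and $U\in\Max(x,y)$. Fix a closed set $\A$. Its {\em components} are those of the subgraph of $\J$ that it spans.

\begin{lemma}\label{L:basic}
Let $[x,y]$ be a geodesic of finite length $D$, and let $\beta_k$ be a curve shared by the ends of its $k$th edge.
\begin{enumerate}[\em (a)]
\item If $Y\in I(x,y)$, then some $\beta_k$ does not cut $Y$. In particular, $Y$ is proper and $d(P(Y),[x,y])\le1$. If $k(Y)$ is the least such $k$, then $d_Y(x,\beta_k)$ is finite for $k<k(Y)$.
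\item The set $\Max(x,y)$ is finite.
\item If $U\in\Max(x,y)$ and $\partial U$ cuts $Y$, then $d_Y(x,\partial U)$ or $d_Y(y,\partial U)$ is finite.
\end{enumerate}
\end{lemma}
\begin{proof}
Consecutive curves $\beta_k$ are disjoint, so (a) follows from Proposition~\ref{P:lip} (Lipschitz Projection).

If (b) fails, choose $V$ of least complexity that properly contains infinitely many members of $\Max(x,y)$. Then $d_V(x,y)$ is finite. So a geodesic in $\C(V)$ from $\pi_V(x)$ to $\pi_V(y)$ gives finitely many children of $V$, and one of them properly contains infinitely many members. This contradicts the choice of $V$.

Part (c) follows from \eqref{E:nested} if $U\subsetneq Y$, and from \eqref{E:overlap} if $U$ overlaps $Y$.
\end{proof}

\begin{lemma}\label{L:one edge}
Let $x,y\in\A$ be at finite distance $D$.
\begin{enumerate}[\em (a)]
\item If $I(x,y)=\emptyset$, then some geodesic $[x,y]$ lies in $\A$ and its edges carry nothing.
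\item If $I(x,y)$ does not fill, then $x$ and $y$ are joined in $\A$ by a path of length at most $D+8$ in which at most one edge carries anything. That edge carries exactly $I(x,y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), choosing a subsurface with largest projection in each coordinate shows that the $d_Y(x,y)$ have a common finite bound. By Theorem~\ref{T:DF} (Distance Formula), $d_\M(x,y)$ is finite. There are finitely many $\Mod(S)$--orbits of pairs at a given $\M$--distance, so some geodesic $[x,y]$ stays at finite $\M$--distance from $x$. It lies in $\A$ because $\A$ is closed.

In (b) we may assume $I(x,y)\ne\emptyset$. Apply Lemma~\ref{L:fill}(b) to $\Max(x,y)$ to get a curve $\gamma$. Suppose $\gamma$ cuts $Y$. Then $Y\notin I(x,y)$, and $Y$ is cut by $\partial U$ for some $U\in\Max(x,y)$. Since $\gamma$ is disjoint from $\partial U$, Lemma~\ref{L:basic}(c) shows that both $d_Y(x,\gamma)$ and $d_Y(y,\gamma)$ are finite.

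Splicing $x$ into itself along the annulus about $\gamma$ therefore gives a marking $x'$ with base curve $\gamma$ and $I(x,x')=\emptyset$. Define $y'$ likewise. As in (a), these are at finite $\M$--distance from $x$ and $y$ respectively, so they lie in $\A$. They are adjacent, and by Lemma~\ref{L:basic}(a) they are within $3$ of $[x,y]$. Now join $x$ to $x'$ and $y'$ to $y$ using (a).
\end{proof}

The {\em multiplicity} of a subsurface in a path is the number of edges that carry it. A {\em letter} of the path is a subsurface that is maximal among those of positive multiplicity. There are finitely many letters, by Lemma~\ref{L:basic}(b). The path is {\em reduced} if each letter has multiplicity one. By the triangle inequality, the letters of a reduced path from $x$ to $y$ are exactly the members of $\Max(x,y)$.

\begin{lemma}\label{L:reduced}
Any two points $x,y$ in a component $\K$ of $\A$ are joined by a reduced path in $\K$. Moreover, $\K$ meets $P(U)$ for each $U\in\Max(x,y)$.
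\end{lemma}
\begin{proof}
First consider an edge $(u,v)$ in $\K$, a subsurface $U\in\Max(u,v)$, and an entrance $z\in\A$ to $U$ for $(u,v)$. Suppose $Y$ is not properly contained in $U$. Then at least one of $d_Y(u,z)$ and $d_Y(z,v)$ is finite. This holds by definition if $Y$ is equal to or disjoint from $U$, and by Lemma~\ref{L:basic}(c) otherwise. So for such $Y$, the indicator functions satisfy
\begin{equation}\label{E:split}
\mathbf 1_{I(u,z)}(Y)+\mathbf 1_{I(z,v)}(Y)=\mathbf 1_{I(u,v)}(Y).
\end{equation}
In particular, a curve shared by $u$ and $v$ cuts no member of $I(u,z)$. Since $d(u,z)\le2$, Lemma~\ref{L:one edge}(b) applies to $u$ and $z$, and $z\in\K$. The second assertion of the lemma thus follows from the first.

Given a path $x=x_0,\ldots,x_N=y$ in $\K$, let $n_c$ be the total multiplicity of its letters of complexity $c$. Choose the path so that $(n_{\xi-1},\ldots,n_{-1})$ is lexicographically least. Suppose that a letter $U$ is carried by both $(x_{i-1},x_i)$ and $(x_{j-1},x_j)$, where $i<j$. Let $z,z'\in\A$ be entrances to $U$ for $(x_{i-1},x_i)$ and $(x_j,x_{j-1})$, respectively. Both lie in $P(U)$, so they are equal or adjacent. Replace $x_{i-1},\ldots,x_j$ by a path that goes from $x_{i-1}$ to $z$, then directly to $z'$, and then to $x_j$, using Lemma~\ref{L:one edge}(b) for the first and last parts. We have
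\[ I(z,z')\subseteq I(z,x_i)\cup\bigcup_{i<t<j}I(x_{t-1},x_t)\cup I(x_{j-1},z'). \]
Together with \eqref{E:split}, this shows that only subsurfaces properly contained in $U$ can gain multiplicity. The multiplicity of $U$ drops, because $U$ lies in neither $I(x_{i-1},z)$ nor $I(z',x_j)$.

Let $c\ge\xi(U)$ be the greatest complexity of an old letter whose multiplicity drops. A letter $Y$ of the new path with $\xi(Y)\ge c$ had positive multiplicity before, so it is contained in an old letter. It equals that letter, since old letters of complexity greater than $c$ are still carried. Hence $n_c$ decreases, and $n_{c'}$ does not increase for $c'>c$. This contradicts the choice of path.
\end{proof}

\begin{proposition}[Components]\label{P:components}
There are uniform integers $r_0,c_0$, and a nondecreasing function $f\colon\mathbb N\to\mathbb N$ depending only on $S$, such that the following hold for all components $\K,\K'$ of any closed set.
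\begin{enumerate}[\em (i)]
\item If $x,y\in\K$, then every geodesic $[x,y]$ lies in the $r_0$--neighborhood of $\K$.
\item If $R$ is finite and the $R$--neighborhoods of $\K$ and $\K'$ share two points whose distance is finite and at least $4R+c_0$, then $\K=\K'$.
\item Any $x,y\in\K$ are joined in $\K$ by a path of length at most $f(d(x,y))$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Take a reduced path in $\K$ from $x$ to $y$. A subsurface $Y$ carried by one of its edges lies in a member of $\Max(x,y)$, so some curve $\beta_k$ from Lemma~\ref{L:basic} does not cut $Y$. Thus $P(Y)$ is within $1$ of $[x,y]$, and
\begin{equation}\label{E:three}
\text{the ends of an edge that carries something are within $3$ of $[x,y]$.}
\end{equation}
Replace each maximal subpath that carries nothing by a geodesic as in Lemma~\ref{L:one edge}(a). The new path joins $x$ to $y$ within the $(3+2\delta)$--neighborhood of $[x,y]$. So every point of $[x,y]$ is within a uniform distance $r_0$ of a vertex $u$ of this path. For use in (ii), note that every member of $I(x,u)$ lies in a member of $\Max(x,y)$.

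(ii) Let $a,a'$ be the two points, and let $b$ be the midpoint of $[a,a']$. Choose $x\in\K$ and $x'\in\K'$ within $R$ of $a$, and $y\in\K$ and $y'\in\K'$ within $R$ of $a'$. If $c_0$ is large, then $[x,y]$ and $[x',y']$ pass within $2\delta$ of $b$. Take $u\in\K$ and $u'\in\K'$ within $r_0+2\delta$ of $b$, as in the proof of (i). If $I(u,u')=\emptyset$, then $\K=\K'$ by Lemma~\ref{L:one edge}(a).

Otherwise let $Y\in I(u,u')$. By Lemma~\ref{L:basic}(a), $P(Y)$ is uniformly close to $b$, and hence so is $P(V)$ for every proper $V\supseteq Y$. The geodesics $[x,x']$ and $[y,y']$ stay at least $c_0/2$ away from $b$. So for large uniform $c_0$, no $V\supseteq Y$ belongs to $I(x,x')\cup I(y,y')$. In particular, $Y$ belongs to $I(x,u)$ or $I(x',u')$, say the former. Then $Y\subseteq U$ for some $U\in\Max(x,y)$. A subsurface containing $Y$ belongs to $I(x,y)$ if and only if it belongs to $I(x',y')$, so $U\in\Max(x',y')$ as well. By Lemma~\ref{L:reduced}, both components meet $P(U)$, and therefore they coincide.

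(iii) For $-1\le c\le\xi$, let
\[ N_c(x,y)=\{Y\in I(x,y):\xi(Y)\ge c\}^\perp=\{U\in\Max(x,y):\xi(U)\ge c\}^\perp. \]
Let $\nu(x,y)$ be the sum over $c$ of the length of the longest strictly increasing chain, as in Lemma~\ref{L:fill}(a), that starts at $N_c(x,y)$. This is uniformly bounded. It therefore suffices to find, by induction on $\nu$, a bound $f_\nu(D)$ for all pairs with $\nu(x,y)\le\nu$ and $d(x,y)\le D$. If $I(x,y)$ does not fill, Lemma~\ref{L:one edge}(b) gives the bound $D+8$. Assume then that it fills. We will cut a reduced path $x_0,\ldots,x_N$ from $x$ to $y$ into at most $2DE+1$ pieces whose endpoints have smaller $\nu$ and distance at most $D+6$. This gives the inductive step, and shows that the filling case does not occur for the least value of $\nu$.

Fix $[x,y]$, the curves $\beta_k$ and the indices $k(U)$ as in Lemma~\ref{L:basic}. Each letter $U$ is carried by a single edge $(x_{i-1},x_i)$, and we put $i(U)=i$.

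\medskip

\noindent{\bf Claim 1.} If $U,U'$ are letters with $i(U)<i(U')$ and $k(U')<k(U)$, then they are disjoint.

\smallskip

Distinct letters are not nested, so suppose they overlap. The curve $\beta_{k(U')}$ is disjoint from $\partial U'$, so $d_U(x,\partial U')$ is finite by Lemma~\ref{L:basic}(a). Hence $d_U(x_{i(U)},\partial U')$ and $d_U(y,\partial U')$ are infinite. Proposition~\ref{P:Beh} (Behrstock Inequality) now gives $d_{U'}(x_{i(U)},y)\le2E$. This is impossible, because exactly one edge between $x_{i(U)}$ and $y$ carries $U'$. Claim 1 follows.

\medskip

Say that an interval of edges {\em fills} if the members of $\Max(x,y)$ that it carries fill.

\medskip

\noindent{\bf Claim 2.} There are at most $DE$ pairwise disjoint filling intervals.

\smallskip

Let $\U_k(t)$ be the set of letters with $k(U)=k$ and $i(U)\le t$. By Lemma~\ref{L:fill}(a), it is enough to show that if the interval $(t,t']$ fills, then $\U_k(t')^\perp\ne\U_k(t)^\perp$ for some $k$. Suppose not, and let $k$ be greatest with $\U_k(t')\ne\emptyset$. Then $\U_k(t)$ is nonempty too, and $\beta_k\in\U_k(t)^\perp$. Let $\gamma$ be given by Lemma~\ref{L:fill}(b) for $\U_k(t)$. By assumption it cuts no member of $\U_k(t')$. Any other letter carried by $(t,t']$ is disjoint from all members of $\U_k(t)$, by Claim 1, so $\gamma$ does not cut it either. Thus $(t,t']$ does not fill, and Claim 2 follows.

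\medskip

A single edge does not fill. Working from the start of the path, cut it into intervals that do not fill, each as long as possible. Any two consecutive intervals together fill, so there are at most $2DE+1$ of them. Each interval after the first begins with an edge that carries a letter. By \eqref{E:three}, the endpoints $u,v$ of any interval satisfy $d(u,v)\le D+6$.

Every member of $I(u,v)$ lies in a member of $\Max(x,y)$, so $N_c(u,v)\supseteq N_c(x,y)$ for all $c$. Suppose that equality holds for all $c$. Choose a curve $\gamma$ that cuts none of the members of $\Max(x,y)$ carried by the interval. We show that $\gamma\in N_c(u,v)$ by downward induction on $c$, the case $c=\xi$ being vacuous. Let $Y\in I(u,v)$ with $\xi(Y)\ge c$. If $Y\in\Max(x,y)$, then $Y$ is carried by the interval, so $\gamma$ does not cut it. Otherwise $Y\subsetneq U$ for some $U\in\Max(x,y)$, and $\xi(U)\ge c+1$. Since $\gamma\in N_{c+1}(u,v)=N_{c+1}(x,y)$, it cuts neither $U$ nor $Y$. This induction gives $\gamma\in N_{-1}(x,y)$, although $I(x,y)$ fills. So some inclusion is strict, and $\nu(u,v)<\nu(x,y)$.
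\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:doubling}]
Put $r=r_0+2\delta$. Choose $\ell$ at least $2(r+\delta+2E+2)$ and at least $4(r+\delta)+c_0+1$, and put $m=\ell f(2r+1)+2$. Suppose that no $\kappa$ works. For each $\kappa$, choose sets $A^\kappa_0\subseteq\cdots\subseteq A^\kappa_\kappa$, a triangle, and a subsegment of its third side that witness the failure.

In the ultrapower we obtain a triangle with sides $\sigma_1=[x,y]$, $\sigma_2=[y,z]$ and $\sigma=[x,z]$, whose lengths may be infinite, and a segment $\tau\subseteq\sigma$ of length at most $\ell$. Let $\A_j$ be the ultraproduct of the sets $A_j^\kappa$ with $\kappa\ge j$, and let $\A=\bigcup_j\A_j$. If $(u,v)$ is an edge and $U\in\Max(u,v)$, then $U$ is $\kappa$--exposed for $(u,v)$ in almost every coordinate $\kappa$. Otherwise there would be some $V\supsetneq U$ with $d_V(u,v)$ infinite. Hence $\A$ is closed.

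Every finite subsegment of $\sigma_i$ lies in the $r$--neighborhood of a single component of $\A$, which contains any endpoint of $\sigma_i$ on the subsegment. For length at most $\ell$, this is the hypothesis. For a longer subsegment, cover it by segments of length $\ell$ with consecutive overlaps at least $\ell-1$, and apply Proposition~\ref{P:components}(ii).

Let $\tau'$ be the $(r+4\delta)$--neighborhood of $\tau$ in $\sigma$. We claim that $\tau'$ lies in the $(r+\delta)$--neighborhood of a component $\K$ that contains any endpoint of $\sigma$ on $\tau'$. Let $b\in\sigma$ and $b_i\in\sigma_i$ be the internal points of the triangle. If $b\notin\tau'$, then $\tau'$ is $\delta$--close to a subsegment of one $\sigma_i$, and the claim follows from the previous paragraph. If $b\in\tau'$, the two parts of $\tau'$ are $\delta$--close to a subsegment of $\sigma_1$ ending at $b_1$ and a subsegment of $\sigma_2$ starting at $b_2$. Prolong both subsegments toward $y$, by length $\ell$ or until they reach $y$. The previous paragraph gives a component for each. These components agree, either because both contain $y$, or by Proposition~\ref{P:components}(ii) with $R=r+\delta$. This proves the claim.

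Choose $u,v\in\K$ within $r+\delta$ of the ends of $\tau'$, taking the end itself when it is an endpoint of $\sigma$. Since quadrilaterals are $2\delta$--slim, $\tau$ lies within $2\delta$ of $[u,v]$. By Proposition~\ref{P:components}(i), it lies within $r$ of $\K$. Pick at most $\ell+1$ points along $\tau$, spaced at most $1$ apart and including its ends, and a point of $\K$ within $r$ of each, again using the endpoints of $\sigma$ where they occur. Join consecutive points by Proposition~\ref{P:components}(iii). This gives a connected subgraph of $\K$ with at most $m$ vertices. If $r_0$ was chosen one larger than Proposition~\ref{P:components}(i) requires, as we may assume, the chosen points of $\K$ can be taken within $r-1$, and then all of $\tau$ lies in the $r$--neighborhood of the subgraph.

Being finite, this subgraph lies in some $\A_j$. So for almost every $\kappa$, the set $A^\kappa_\kappa$ contains a subgraph of the kind that was assumed not to exist.
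\end{proof}

\section{A polynomial list of subsurfaces}

We return to ordinary markings and fix the constants $r,\ell,m,\kappa$ of Proposition~\ref{P:doubling} (Doubling). Put $K_1=2E(m+1)$. Let $G$, $T$ and $\Lambda$ be as in the introduction.

\begin{proposition}[Polynomial Count]\label{P:count}
There is a uniform $p\ge1$ with the following property. Let $s\ge1$, and suppose that no nontrivial element of $G$ of length at most $(\Lambda s)^p$ is reducible. Then there is a set $\ZZ$ of at most $(\Lambda s)^p$ subsurfaces such that, whenever $g_0,\ldots,g_k$ is a path in the Cayley graph of $G$ with $k\le s$, and $Z\subsetneq S$ satisfies $d_Z(g_0\mu,g_k\mu)\ge K_1$, we have $g_i^{-1}Z\in\ZZ$ for some $i$.
\end{proposition}

We first show that, given any reference marking $o$, an entrance for $(x,y)$ can be found on a short list that depends on only one of $x$ and $y$.

\begin{lemma}\label{L:entrances}
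There are sets of markings $\EE(v,o)$, of uniformly bounded size and depending $\Mod(S)$--equivariantly on the pair of markings $(v,o)$, with the following property. If $U$ is $\kappa$--exposed for $(x,y)$ and $o$ is any marking, then $\EE(x,o)\cup\EE(y,o)$ contains an entrance $z$ to $U$ for $(x,y)$ such that
\[ d_\M(z,\{x,y\})\le C_0\,(d_\M(x,y)+1), \]
where $C_0\ge1$ is uniform.
\end{lemma}
\begin{proof}
For each $U\in\Y_{\kappa+2E}(v,o)$ we put one or two markings in $\EE(v,o)$. The first is obtained by splicing $v$ into itself along $U$. The second is defined if $d_U(v,o)>10E$. In that case, take a path from $v$ to $o$ as in Proposition~\ref{P:hier} (Hierarchy Paths), let $w$ be its first vertex with $d_U(w,o)\le10E$, and splice $w$ into $v$ along $U$. Note that $d_U(w,o)>9E$. To get equivariance, make these choices for one pair in each orbit and take all translates. Stabilizers of markings have uniformly bounded order, so Lemma~\ref{L:Y} bounds the size of $\EE(v,o)$.

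Now let $U$ be $\kappa$--exposed for $(x,y)$. By \eqref{E:nested}, we have $U\in\Y_{\kappa+2E}(v,o)$ for each $v\in\{x,y\}$ with $d_U(v,o)\ge E$. If $d_U(x,o)\ge E$, take $v=x$ and let $z$ be the first marking. Otherwise $d_U(y,o)>11E$. In this case take $v=y$ and let $z$ be the second marking, so that
\[ d_U(x,z)\le d_U(x,o)+d_U(o,w)+d_U(w,z)\le12E. \]
In both cases $z$ is an entrance.

By Theorem~\ref{T:DF} (Distance Formula), it remains to show that $d_Y(v,z)\le d_Y(x,y)+O(1)$ for all $Y$. If $\partial U$ cuts $Y$, this follows from \eqref{E:nested} or \eqref{E:overlap}. It is immediate if $Y$ is equal to or disjoint from $U$, and also if $Y\subsetneq U$ in the first case. So consider $Y\subsetneq U$ in the second case, where we must bound $d_Y(y,w)$. If $d_Y(x,o)<E$, then
\[ d_Y(y,w)\le d_Y(y,o)+E\le d_Y(x,y)+2E. \]
If instead $d_Y(x,o)\ge E$, then $d_Y(y,w)<E$. For otherwise, two applications of \eqref{E:nested} would give
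\[ d_U(y,o)\le d_U(y,\partial Y)+d_U(\partial Y,o)\le d_U(y,w)+5E, \]
whereas Proposition~\ref{P:hier} gives $d_U(y,o)>d_U(y,w)+8E$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:count}]
Put $q=\lceil\log_2(\Lambda s)\rceil$. For $0\le j\le\kappa q$ we construct a finite set $F_j$ of markings, and a function $o_j$ from the set $B_j$ of their base curves to the set of markings, such that
\begin{equation}\label{E:reference}
o_j(h\alpha)=h\,o_j(\alpha)\quad\text{whenever } h\in G,\ |h|\le s,\text{ and }\alpha,h\alpha\in B_j.
\end{equation}
Choose a geodesic in $\M$ from $\mu$ to $t\mu$ for each $t\in T$, and let $F_0$ consist of $\mu$ and the vertices of these geodesics. Thus $|F_0|\le\Lambda$. Given $F_j$ and $o_j$, let $F_{j+1}$ be the union of $F_j$, the $\M$--neighbors of its elements, and the sets $\EE(x,o_j(\alpha))$ for $x\in F_j$ and $\alpha$ a base curve of $x$. The ratio $|F_{j+1}|/|F_j|$ is uniformly bounded. Hence $|F_j|$ and $|B_j|$ are at most $(\Lambda s)^{O(1)}$ for $j\le\kappa q$, with an exponent that does not depend on $p$.

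To construct $o_j$ from $F_j$, form the graph with vertex set $B_j$ that has an edge labeled $h$ from $\alpha$ to $h\alpha$ for each instance of \eqref{E:reference}. In each component choose a rooted spanning tree. Define $o_j$ arbitrarily at the root, and extend it along the tree by \eqref{E:reference}. If \eqref{E:reference} failed on some other edge, the associated loop would spell a nontrivial element of length at most $2s|B_j|$ that fixes the root curve. For $p$ large, the hypothesis excludes this.

Put $C_1=3C_0+1$ and $R=2EC_1^{\kappa q}\Lambda s+2E$. Let $\ZZ$ be the union of the sets $\Y_R(x,o_{\kappa q}(\alpha))$ for $x\in F_{\kappa q}$ and $\alpha$ a base curve of $x$. Since $R\le(\Lambda s)^{O(1)}$, Lemma~\ref{L:Y} gives $|\ZZ|\le(\Lambda s)^p$ for a uniform $p$.

Now let $g_0,\ldots,g_k$ and $Z$ be as in the statement, and set
\[ A_j=\Bigl\{x\in\bigcup_i g_iF_j : d_\M(g_0\mu,x)\le C_1^j\Lambda s\Bigr\}. \]
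We check that $A_{j+1}$ is a $\kappa$--enlargement of $A_j$. It clearly contains $A_j$ and its $\M$--neighbors. Suppose that $x\in A_j\cap g_iF_j$ and $y\in A_j\cap g_{i'}F_j$ share a base curve $\alpha$. By \eqref{E:reference}, the markings $g_i\,o_j(g_i^{-1}\alpha)$ and $g_{i'}\,o_j(g_{i'}^{-1}\alpha)$ are equal. Call this marking $o$. By equivariance, $\EE(x,o)\subseteq g_iF_{j+1}$ and $\EE(y,o)\subseteq g_{i'}F_{j+1}$. Lemma~\ref{L:entrances} and the choice of $C_1$ then provide the required entrances in $A_{j+1}$.

The set $A_0$ contains a path in $\M$ from $g_0\mu$ to $g_k\mu$ of length at most $2^q$, and it shadows each edge of this path. By Proposition~\ref{P:doubling} (Doubling) and induction on $i$, any two vertices at most $2^i$ apart along the path are joined by a geodesic of $\J$ shadowed by $A_{\kappa i}$. So $A_{\kappa q}$ shadows a geodesic $\sigma$ from $g_0\mu$ to $g_k\mu$.

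By \eqref{E:near}, some point $b\in\sigma$ is within $E$ of $P(Z)$. Let $\tau$ be the $(\ell/2)$--neighborhood of $b$ in $\sigma$, and let $H$ be the subgraph provided by shadowing. If $\tau$ starts at $g_0\mu$, put $x=g_0\mu\in H$. Otherwise let $x$ be a vertex of $H$ within $r+\frac12$ of the start of $\tau$. In the latter case $[g_0\mu,x]$ stays at least $\ell/2-r-\delta-\frac12$ away from $b$, and so more than $E$ away from $P(Z)$. Either way, $d_Z(g_0\mu,x)\le E$. Similarly, $H$ has a vertex $y$ with $d_Z(y,g_k\mu)\le E$.

It follows that $d_Z(x,y)\ge2Em$, so some edge $(u,v)$ of $H$ has $d_Z(u,v)\ge2E$. Let $\alpha$ be a curve shared by $u$ and $v$, and let $o$ be the associated marking for $j=\kappa q$. After possibly exchanging $u$ and $v$, we have $d_Z(u,o)\ge E$. For each $V\supsetneq Z$, \eqref{E:nested} gives
\[ d_V(u,\partial Z)\le d_V(u,v)+2E\le E\,d_\M(u,v)+2E\le R. \]
Thus $Z\in\Y_R(u,o)$. If $u\in g_iF_{\kappa q}$, this says that $g_i^{-1}Z\in\ZZ$.
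\end{proof}

\section{Power savings}

In this section $a\lesssim b$ means that $a\le\Lambda^{O(1)}b$. Since $\Lambda\ge2$, this notation absorbs uniform factors.

\begin{proof}[Proof of Theorem~\ref{T:power}]
Let $L=|g|$, let $1=g_0,\ldots,g_L=g$ be a geodesic in the Cayley graph of $G$, and write $x_t=g_t\mu$. Put $\eta=1/(2p)$. We first prove that
\begin{equation}\label{E:projection}
d_Z(\mu,g\mu)\lesssim L^{1-\eta}\quad\text{for all } Z\subsetneq S.
\end{equation}
Let $s=\lfloor L^\eta/\Lambda\rfloor$. If $s=0$, then $L\lesssim1$, and the bound $d_Z(\mu,g\mu)\le E\Lambda L$ suffices. Otherwise $(\Lambda s)^p\le\sqrt L$, and Proposition~\ref{P:count} (Polynomial Count) provides a set $\ZZ$ with $|\ZZ|\le\sqrt L$.

Put $t_0=0$, and let $t_{i+1}$ be the first $t>t_i$ with $d_Z(x_{t_i},x_t)\ge K_1$, for as long as there is one. If this produces $k$ intervals $[t_i,t_{i+1}]$, then
\[ d_Z(\mu,g\mu)\le(k+1)(K_1+E\Lambda). \]
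At most $L/s$ of the intervals are longer than $s$. Each of the others contains an index $t$ with $g_t^{-1}Z\in\ZZ$, and an index lies in at most two intervals. The subsurfaces $g_t^{-1}Z$ are all distinct, since $g_t^{-1}Z=g_{t'}^{-1}Z$ would make $g_t^{-1}g_{t'}$ reducible. Therefore $k\le L/s+2\sqrt L\lesssim L^{1-\eta}$, which proves \eqref{E:projection}.

For the second inequality, write $x=\mu$ and $y=g\mu$. For $-1\le c\le\xi$, let $W_c$ be the sum of $d_V(x,y)+1$ over all $V\in\T(x,y)$ with $\xi(V)\ge c$. We claim that for $c<\xi$,
\begin{equation}\label{E:recursion}
W_c\lesssim W_{c+1}+W_{c+1}^{\eta}L^{1-\eta}.
\end{equation}
Let $N$ be the number of members of $\T(x,y)$ of complexity $c$. Each is a child of a member of greater complexity, so $N\le3W_{c+1}$.

Consider such a member $Y$ with $d_Y(x,y)>4E$. Let $a_Y$ be the last index $t$ with $d_Y(x,x_t)\le2E$, and let $b_Y$ be the first later index $t$ with $d_Y(x_t,y)\le2E$. Applying \eqref{E:projection} to the element $g_{a_Y}^{-1}g_{b_Y}$ gives
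\[ d_Y(x,y)\le4E+d_Y(x_{a_Y},x_{b_Y})\lesssim(b_Y-a_Y)^{1-\eta}. \]
If $a_Y<t<b_Y$, then the three markings $x,x_t,y$ are pairwise more than $2E$ apart in $\C(Y)$. This cannot also hold for a subsurface $Y'$ that overlaps $Y$. Indeed, at most one of the three would be within $E$ of $\partial Y'$ in $\C(Y)$, and at most one within $E$ of $\partial Y$ in $\C(Y')$. A remaining one would violate Proposition~\ref{P:Beh} (Behrstock Inequality).

So for each $t$, the members $Y$ of complexity $c$ with $a_Y<t<b_Y$ are pairwise disjoint, and there are at most $\xi$ of them. Hence $\sum_Y(b_Y-a_Y)\le\xi L+N$. By H\"older's inequality,
\[ W_c-W_{c+1}\lesssim N+N^\eta(\xi L+N)^{1-\eta}\lesssim N+N^\eta L^{1-\eta}, \]
and \eqref{E:recursion} follows.

We have $W_\xi=d_S(x,y)+1\le2d_S(x,y)\lesssim L$. By \eqref{E:recursion} and downward induction, $W_c\lesssim L$ for all $c$, and so \eqref{E:recursion} becomes $W_c/L\lesssim(W_{c+1}/L)^\eta$. Put $\theta=\eta^{\xi+1}$. Since $\T(x,y)$ contains every $Y$ with $d_Y(x,y)\ge E$, Theorem~\ref{T:DF} (Distance Formula) gives
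\[ \|g\|\lesssim W_{-1}\lesssim d_S(x,y)^\theta L^{1-\theta}. \]
As $\theta\le\eta$, the first inequality of the theorem follows from \eqref{E:projection}.
\end{proof}

\section{Proof of the Main Theorem}

We need a standard local-to-global principle for hyperbolic spaces. We include the proof because the dependence on $Q$ matters.

\begin{lemma}\label{L:chain}
Let $X_0,\ldots,X_k$ be compact $Q$--quasiconvex subsets of $\J$, and put $\rho=Q+2\delta$. Suppose that consecutive sets intersect, and that $d(X_{i-1},X_{i+1})\ge20\rho$ for $0<i<k$. Then $d(X_0,X_k)\ge k-1$.
\end{lemma}
\begin{proof}
Fix $o\in X_0$ and write $d_i=d(o,X_i)$, so that $d_0\le d_1$. It suffices to show that $d_{i-1}\le d_i$ implies $d_{i+1}\ge d_i+8\rho$. Let $u\in X_{i-1}$ and $v\in X_{i+1}$ be points closest to $o$. Choose $w\in[u,v]$ with $d(w,X_{i-1})=10\rho$. Then $d(w,X_{i+1})\ge10\rho$. Since quadrilaterals are $2\delta$--slim, $[u,v]$ lies within $\rho$ of $X_{i-1}\cup X_i\cup X_{i+1}$. Thus $d(w,X_i)\le\rho$.

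The point $w$ is within $\delta$ of $[o,e]$ for some $e\in\{u,v\}$, and then
\[ d(o,e)\ge d(o,w)+d(w,e)-2\delta\ge d_i+8\rho. \]
Since $d(o,u)=d_{i-1}\le d_i$, we must have $e=v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:finite}]
Put $\epsilon=\theta/4$, so that $(1+2\epsilon)(1-\theta)\le1-\theta/2$. Let $L=\lfloor n^{1+2\epsilon}\rfloor+1$. If $C$ is large, then $3L\le n^2$. Any $h\in G$ with $L\le|h|\le3L$ has $\|h\|>n$, because $\Dist_G(n)<L$. So Theorem~\ref{T:power} (Power Saving) gives $n\lesssim d_S(\mu,h\mu)^\theta\,n^{1-\theta/2}$. That is,
\begin{equation}\label{E:progress}
d_S(\mu,h\mu)\ge\Lambda^{-C_2}\sqrt n\quad\text{whenever } L\le|h|\le3L,
\end{equation}
where $C_2$ is uniform.

Let $g\in G$ be nontrivial. Cut a geodesic from $1$ to $g$ in the Cayley graph into $k+1=\lceil|g|/L\rceil$ pieces, all of length $L$ except perhaps the last. Apply the orbit map and interpolate by geodesics in $\M$. This gives paths $X_0,\ldots,X_k$ in $\J$, each of length at most $\Lambda L$. By \cite[Proposition III.H.1.6]{BH}, they are $Q$--quasiconvex for $Q=\delta\log_2(\Lambda L)+1$. By \eqref{E:progress},
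\[ d(X_{i-1},X_{i+1})\ge\Lambda^{-C_2}\sqrt n-2\Lambda-1. \]
For a large enough uniform $C$, the right side exceeds $20(Q+2\delta)$ whenever $n\ge\Lambda^C$. Lemma~\ref{L:chain} then gives $d(\mu,g\mu)\ge|g|/L-2$. The orbit map is also Lipschitz, so $G$ is convex cocompact by Theorem~\ref{T:cc}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
A convex cocompact group is finitely generated, purely pseudo-Anosov and undistorted (see \cite{BBKL}), which gives one implication.

For the converse, suppose first that $\xi(S)\le1$. Then $\Mod(S)$ is finite or virtually free. All of its finitely generated subgroups are undistorted, and \cite{BBKL} applies.

Now let $\xi(S)\ge2$, and take $\epsilon$ from Theorem~\ref{T:finite} (Finite Criterion). Let $G'<G$ be torsion free and of finite index. Every nontrivial element of $G'$ is pseudo-Anosov, so none is reducible. Since $G'$ is undistorted in $G$, there is a constant $A$ such that $\Dist_{G'}(n)\le An^{1+\epsilon}$ for infinitely many $n$. Thus $\Dist_{G'}(n)\le n^{1+2\epsilon}$ for arbitrarily large $n$, and $G'$ is convex cocompact by Theorem~\ref{T:finite}. By Theorem~\ref{T:cc}, so is $G$.
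\end{proof}

\end{document}
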